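\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\s}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the second variation formula]{A short proof of the second variation formula for the sub-Riemannian area in pseudo-hermitian three-manifolds}
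\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 49Q20}
\keywords{sub-Riemannian area, second variation, stable surfaces, pseudo-hermitian manifolds, roto-translation group}

\begin{abstract}
We give a short proof of Galli's second variation formula for $C^2$ minimal surfaces in a pseudo-hermitian three-manifold with arbitrary torsion. On the bundle of unit horizontal vectors the computation reduces to one $3\times3$ determinant. Completing a square then gives Galli's necessary condition for stability, under fewer hypotheses. Finally we correct the classification of complete stable surfaces in the roto-translation group: those with singular points are planes, and the helicoid is unstable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The second variation of the area is the basic tool in sub-Riemannian Bernstein problems. It was used in the Heisenberg group in \cite{DGNP} and \cite{HRR}, and in Sasakian three-manifolds in \cite{Ro}. Formulas in other settings can be found in \cite{HP} and \cite{Ve}. For pseudo-hermitian three-manifolds with torsion, Cheng, Hwang, Malchiodi and Yang \cite[\S6]{CHMY} obtained a formula by differentiating the mean curvature of the deformed surfaces, which calls for $C^3$ regularity. Galli \cite[Theorem~7.3]{Ga} proved it for $C^2$ surfaces and $C^1$ vector fields. His proof differentiates a horizontal Jacobian twice. It then collects many curvature, torsion and acceleration terms, and the last part of this calculation is omitted.

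Our purpose is to prove Galli's theorem by a short computation, given in full. We lift the variation to the circle bundle of unit horizontal vectors, without adapting the lift to the deformed surfaces. To second order the area is then the integral of a fixed two-form plus a square. The differential of this form is a product of three one-forms, and all three vanish on the characteristic direction of a minimal surface. So we differentiate a determinant with a zero column, and only one term survives. The acceleration of the variation never appears, and no curvature identity or comparison with the Levi-Civita connection is needed.

The two-form and its differential come from \cite[(2.5), (2.7)]{CHMY}, and minimal surfaces were lifted to the circle bundle by Shcherbakova \cite{Sh}. The method is in the spirit of the theory of Poincar\'e--Cartan forms \cite{BGG}.

In section two we fix the notation, and in section three we linearize the equation of the characteristic curves.

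In section four we prove the main result, Theorem~\ref{main}. Its proof uses nothing from the later sections.

In section five we deduce Proposition~\ref{necessary}, which contains the necessary condition for stability of \cite[Proposition~9.8]{Ga}:
\begin{quote}
\emph{If $W-c_1g(\tau(Z),\nu_h)\geq0$ along a complete characteristic curve of a stable $C^2$ surface, then this quantity and $g(N,T)$ vanish along the curve.}
\end{quote}

In section six we turn to the roto-translation group $\RT$, with coordinates $(x,y,\alpha)$. According to \cite[Theorem~10.10]{Ga}, a complete stable surface is a plane $\alpha=\alpha_0$ if it has no singular points, and a helicoid otherwise. The first assertion follows at once from section five. The second one is false, as two elementary computations show (Proposition~\ref{examples}). We prove the correct statement, Theorem~\ref{classification}:
\begin{quote}
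\emph{A complete, connected, oriented $C^2$ surface immersed in $\RT$ is stable if and only if it covers a plane $\alpha=\alpha_0$ or a plane $ax+by+c=0$.}
\end{quote}
Results of \cite{Ga} are numbered as in its arXiv version. None of them is used in our proofs.

\section{Preliminaries}

We keep the conventions of \cite{Ga}. Let $M$ be a three-manifold with contact form $\omega$, Reeb field $T$ and horizontal distribution $\hhh=\ker\omega$. The Riemannian metric $g$ makes $T$ a unit vector orthogonal to $\hhh$. The tensor $J$ is a rotation by a right angle on $\hhh$, $J(T)=0$, and $d\omega(A,B)=c_1g(JA,B)$ for a constant $c_1\neq0$. The pseudo-hermitian connection $\nabla$ is metric, satisfies $\nabla T=0$ and $\nabla J=0$, and has torsion
\[
\operatorname{Tor}(A,B)=\omega(A)\tau(B)-\omega(B)\tau(A)+c_1g(JA,B)T,
\]
where $\tau:TM\to\hhh$ is symmetric. Its curvature is $R(A,B)=\nabla_B\nabla_A-\nabla_A\nabla_B+\nabla_{[A,B]}$. The Webster curvature is $W=-g(R(X,Y)Y,X)$, for an orthonormal basis $X,Y$ of $\hhh$.

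Let $\s$ be an oriented immersed $C^2$ surface without boundary, with unit normal $N$. Its area is $\int_\s|N_h|\,d\s$, where $N_h$ is the horizontal part of $N$. Outside the singular set $\s_0=\{N_h=0\}$ we have the $C^1$ fields
\[
\nu_h=N_h/|N_h|,\qquad Z=J(\nu_h),\qquad S=g(N,T)\nu_h-|N_h|T.
\]
The pair $Z,S$ is an orthonormal frame of $\s$, and the integral curves of $Z$ are the \emph{characteristic curves}. We put $\theta(v)=g(\nabla_v\nu_h,Z)$. The mean curvature is $H=-\theta(Z)$, and $\s$ is \emph{minimal} if $H=0$. We abbreviate
\begin{gather*}
n=|N_h|,\qquad N_T=g(N,T),\\
\kappa=g(\tau(Z),\nu_h),\qquad \rho=g(R(Z,T)\nu_h,Z),\qquad K=W-c_1\kappa.
\end{gather*}

A compactly supported $C^1$ vector field $U$ along $\s$ induces the variation $\varphi_t(p)=\exp_p(tU_p)$. We denote by $A(t)$ the area of $\varphi_t$ on a fixed compact domain containing the support of $U$. The surface is \emph{stable} if, for every $U$, we have $A'(0)=0$, and $A''(0)\geq0$ whenever this derivative exists.

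Let $P$ be the circle bundle of unit horizontal vectors $\nu$. On $P$ we write $Z=J\nu$ and define $\kappa,\rho$ as above. The one-forms
\[
\omega,\qquad \eta=g(\cdot,\nu),\qquad \zeta=g(\cdot,Z),\qquad \theta=g(\nabla\nu,Z)
\]
are a smooth coframe of $P$. Since $\nabla\nu=\theta Z$ and $\nabla Z=-\theta\nu$, the definitions of torsion and curvature read
\begin{equation}\label{structure}
\begin{aligned}
d\omega&=c_1\,\eta\wedge\zeta, & d\eta&=\theta\wedge\zeta+\omega\wedge g(\tau(\cdot),\nu),\\
d\theta&=-g(R(\cdot,\cdot)\nu,Z),\qquad & d\zeta&=-\theta\wedge\eta+\omega\wedge g(\tau(\cdot),Z).
\end{aligned}
\end{equation}
In particular
\begin{equation}\label{key}
d(\zeta\wedge\omega)=\omega\wedge\eta\wedge\theta.
\end{equation}
We collect the three factors in the $\rr^3$-valued form $\Pi=(\omega,\eta,\theta)$.

\section{Characteristic curves and their linearized equation}

Let $G$ be the vector field on $P$ with $\Pi(G)=0$ and $\zeta(G)=1$. Its orbits project to the unit speed horizontal curves with $\nabla_ZZ=0$, which we call \emph{rulings}. A prime on a function of $s$ denotes $\ptl/\ptl s$.

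\begin{lemma}\label{linear}
Let $\Phi(s,t)$ be a $C^1$ map into $P$ with a continuous mixed second derivative, and let $\bv=\Pi(\ptl_t\Phi)$. If $\ptl_s\Phi=G$ for $t=t_0$, then at $t=t_0$
\[
\ptl_t\,\Pi(\ptl_s\Phi)=D\bv:=\big(v_1'+c_1v_2,\ \ v_2'+v_3+\kappa v_1,\ \ v_3'+\rho v_1-Wv_2\big).
\]
\end{lemma}

\begin{proof}
We have $\ptl_t\Pi(\ptl_s\Phi)=\ptl_s\Pi(\ptl_t\Phi)+d\Pi(\ptl_t\Phi,G)$, and the last term is read off \eqref{structure}.
\end{proof}

We lift $\s-\s_0$ to $P$ by the $C^1$ map $\nu_h$. The flow of $Z$ from a transversal $C^1$ arc gives local $C^1$ coordinates $(s,\eps)$ with $\ptl_s=Z$. We call them \emph{characteristic coordinates}, and orient the arc so that $j:=-g(\ptl_\eps,S)>0$. Then
\begin{equation}\label{y}
d\s=j\,ds\,d\eps,\qquad \by:=\Pi(\ptl_\eps)=j\,\big(n,-N_T,-\theta(S)\big),\qquad f:=y_1=jn>0.
\end{equation}

\begin{lemma}\label{jacobi}
If $\s$ is minimal, then $\by$ and $j$ have continuous $s$-derivatives of all orders, and $D\by=0$. In particular
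\begin{equation}\label{f}
f'=-c_1y_2,\qquad f''+Kf=c_1y_3+Wf.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Pi(\ptl_s)=(0,0,-H)=0$. So the lifted surface is obtained by applying the smooth flow of $G$ to a $C^1$ arc. This gives the regularity of $\by$ and of $j=(y_1^2+y_2^2)^{1/2}$. Lemma~\ref{linear}, with $\eps$ in place of $t$, gives $D\by=0$.
\end{proof}

\section{The second variation formula}

\begin{theorem}[{\cite[Theorem~7.3]{Ga}}]\label{main}
Let $\s$ be a $C^2$ minimal surface in a pseudo-hermitian three-manifold. Let $U$ be a $C^1$ vector field along $\s$ with compact support in $\s-\s_0$, and put $u=g(U,N)$. Then
\begin{equation}\label{second}
A''(0)=\int_\s\big\{|N_h|^{-1}Z(u)^2+q\,u^2\big\}\,d\s,
\end{equation}
where
\begin{align*}
q={}&|N_h|\big\{-W+c_1^2+c_1g(\tau(Z),\nu_h)\big\}-|N_h|\Big(|N_h|\big(c_1+g(\tau(Z),\nu_h)\big)-\theta(S)\Big)^2\\
&+g(N,T)\,g(R(Z,T)\nu_h,Z)-g(N,T)\,Z\big(g(\tau(Z),\nu_h)\big).
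\end{align*}
\end{theorem}

\begin{proof}
\emph{Step 1: differentiating the area.} Lift $\varphi_t$ to $\Phi_t:\s-\s_0\to P$ by parallel transport of $\nu_h(p)$ along $t\mapsto\varphi_t(p)$. Then $\Phi_t(p)$ is a smooth function of $t$, $U_p$ and $\nu_h(p)$, so $\Phi$ and its $t$-derivatives are $C^1$. Any other lift with this regularity, equal to $\nu_h$ for $t=0$ and outside a compact set, would also do.

In characteristic coordinates let $\bx,\bz,\by$ be the values of $\Pi$ on $\ptl_t\Phi,\ptl_s\Phi,\ptl_\eps\Phi$, and write
\[
\Phi_t^*(\zeta\wedge\omega)=a\,ds\wedge d\eps,\qquad \Phi_t^*(\eta\wedge\omega)=b\,ds\wedge d\eps,\qquad b=z_2y_1-z_1y_2.
\]
On an orthonormal basis of a plane, $\zeta\wedge\omega$ and $\eta\wedge\omega$ give, up to sign, the two horizontal components of its unit normal. Hence $A(t)=\int\sqrt{a^2+b^2}\,ds\,d\eps$. Here and below the densities being integrated do not depend on the coordinates. At $t=0$ we have $a=f>0$ and $b=0$, so $A$ is smooth near $0$ and
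\[
A''(0)=\int\Big\{\ptl_t^2a+\frac{(\ptl_tb)^2}{f}\Big\}\,ds\,d\eps.
\]
By \eqref{key} and Stokes' theorem for the $C^1$ map $\Phi$,
\begin{equation}\label{stokes}
\frac{d}{dt}\int a\,ds\,d\eps=\int\det(\bx,\bz,\by)\,ds\,d\eps.
\end{equation}
At $t=0$ we have $\bz=0$ by minimality, and $\ptl_t\bz=D\bx$ by Lemma~\ref{linear}. Therefore
\[
A''(0)=\int E\,ds\,d\eps,\qquad E:=\det(\bx,D\bx,\by)+\frac1f\big(f(D\bx)_2-y_2(D\bx)_1\big)^2.
\]

\emph{Step 2: the determinant.} Since $D\by=0$, we have $D(\lambda\by)=\lambda'\by$ for any function $\lambda$. So $E$ does not change if we subtract $(x_1/f)\by$ from $\bx$. We may thus take $\bx=(0,\phi,\mu)$, where
\begin{equation}\label{psi}
\phi=\psi/f,\qquad \psi:=fx_2-y_2x_1=ju,\qquad \mu:=x_3-x_1y_3/f.
\end{equation}
Then $D\bx=(c_1\phi,\ \phi'+\mu,\ \mu'-W\phi)$, and $f'=-c_1y_2$ gives
\begin{align*}
f(D\bx)_2-y_2(D\bx)_1&=\psi'+f\mu,\\
\det(\bx,D\bx,\by)&=\psi\mu'-\mu(\psi'+f\mu)-(c_1y_3+Wf)\phi^2.
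\end{align*}
Using \eqref{f} we obtain
\begin{equation}\label{E}
E=\frac{\psi'^2}{f}-\frac{f''+Kf}{f^2}\,\psi^2+(\psi\mu)'.
\end{equation}
This is already the second variation formula, written in characteristic coordinates.

\emph{Step 3: substituting $\psi=ju$.} Put
\[
\lambda=c_1+\kappa+\frac{y_3}{f}=c_1+\kappa-\frac{\theta(S)}{n},\qquad B=\frac{f''+Kf}{f}=W+c_1(\lambda-c_1-\kappa).
\]
From $D\by=0$ and $j^2=y_1^2+y_2^2$ we get
\[
j'=-ny_2\lambda,\qquad y_2'=-f(\lambda-c_1),\qquad \lambda'=\kappa'-\rho+By_2/f.
\]
The first equation gives $\psi'^2/f=ju'^2/n-y_2\lambda(u^2)'+jnN_T^2\lambda^2u^2$. Since $y_2=-jN_T$, formula \eqref{E} becomes
\begin{equation}\label{Eu}
E=j\big(n^{-1}u'^2+qu^2\big)+(j\Theta)',\qquad \Theta=u\mu+N_T\lambda u^2,
\end{equation}
with
\begin{align*}
q&=nN_T^2\lambda^2+(y_2\lambda)'/j-B/n\\
&=nN_T^2\lambda^2-n\lambda(\lambda-c_1)+N_T(\rho-\kappa')+(N_T^2-1)B/n\\
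&=n(c_1\lambda-B)-n^3\lambda^2+N_T(\rho-\kappa').
\end{align*}
As $c_1\lambda-B=-W+c_1^2+c_1\kappa$, this is the function in the statement. Finally, $\Theta$ is independent of the coordinates, has compact support, and is continuous together with $Z(\Theta)$. By a $C^1$ partition of unity, $(j\Theta)'\,ds\,d\eps=\divv_\s(\Theta Z)\,d\s$ has integral zero.
\end{proof}

\begin{remark}
In \cite{Ga} the field is $U=vN+wT$ with $v,w\in C^1_0(\s-\s_0)$, and the formula also displays the integral of the divergence of a tangent field quadratic in $v,w$. That field has compact support in $\s-\s_0$. Its $S$-component is $C^1$, and its $Z$-component has the same regularity as $\Theta$. So the integral vanishes and the two formulas agree.
\end{remark}

\begin{remark}\label{first}
If $\s$ is not assumed minimal, then $\bz=(0,0,-H)$ at $t=0$, and \eqref{stokes} gives the first variation formula $A'(0)=-\int_\s Hu\,d\s$. Hence stable surfaces are minimal.
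\end{remark}

\section{A necessary condition for stability}

Test functions built from $\sqrt f$ were used in \cite{HRR}, \cite{Ro} and \cite{Ga}, together with an explicit solution of a differential equation for $f$. Completing a square makes the latter unnecessary.

\begin{proposition}\label{necessary}
Let $\s$ be a stable $C^2$ surface and let $\gamma:\rr\to\s-\s_0$ be a characteristic curve, closed or not. If $K=W-c_1g(\tau(Z),\nu_h)$ is non-negative along $\gamma$, then $K=0$ and $g(N,T)=0$ along $\gamma$.
\end{proposition}

\begin{proof}
The right side $Q(u)$ of \eqref{second} is non-negative on $C^1_0(\s-\s_0)$. By approximation it is also non-negative on compactly supported Lipschitz functions.

Given a bounded interval $I$, the flow of $Z$ from a short transversal arc defines a local diffeomorphism $F:I\times(-\delta,\delta)\to\s-\s_0$ with $F(s,0)=\gamma(s)$. The form $Q$, computed on this rectangle, is non-negative even if $F$ is not injective. To see this we use a standard device for coverings. If $u$ is $C^1$ with compact support in the rectangle, then $\hat u(p)=\big(\sum_{F^{-1}(p)}u^2\big)^{1/2}$ is Lipschitz. By Cauchy--Schwarz, $Z(\hat u)^2\leq\sum Z(u)^2$ almost everywhere, so $Q(u)\geq Q(\hat u)\geq0$.

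Take $u=u_0(s)u_1(\eps)$ and let $u_1^2$ concentrate at $\eps=0$. By \eqref{E} and \eqref{Eu}, along $\gamma$ we get
\[
\int_\rr\Big\{\frac{\psi'^2}{f}-\frac{f''+Kf}{f^2}\psi^2\Big\}ds\geq0\qquad\text{for all }\psi\in C^1_0(\rr).
\]
Put $\psi=v\sqrt f$ and $\ell=f'/f=c_1N_T/n$. The integrand is
\[
\big(v'+\tfrac12\ell v\big)^2-(\ell'+\ell^2+K)v^2=4v'^2-Kv^2-3\big(v'-\tfrac12\ell v\big)^2-(\ell v^2)'.
\]
Choose $v(s)=v_0(s/R)$, with $v_0\in C_0^\infty(\rr)$ equal to $1$ on $[-1,1]$. Then
\[
\int_{-R}^R\big(K+\tfrac34\ell^2\big)\,ds\leq\frac4R\int_\rr v_0'^2\,ds,
\]
and we let $R\to\infty$.
\end{proof}

\begin{corollary}
Let $\s$ be a complete stable $C^2$ surface with $\s_0=\emptyset$. If $K$ is constant along characteristic curves, then $K\leq0$. If $K\equiv0$, then $\s$ is vertical, that is, $g(N,T)\equiv0$.
\end{corollary}

\begin{proof}
The unit field $Z$ is complete, so Proposition~\ref{necessary} applies to each characteristic curve on which $K\geq0$.
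\end{proof}

This is \cite[Proposition~9.8]{Ga}, without its hypotheses on $g(R(T,Z)\nu_h,Z)$ and on closed characteristic curves.

\section{Complete stable surfaces in the roto-translation group}

The group $\RT$ is $\rr^2\times\mathbb{S}^1$ with $\omega=\sin\alpha\,dx-\cos\alpha\,dy$ and the orthonormal frame
\[
X=\ptl_\alpha,\qquad Y=\cos\alpha\,\ptl_x+\sin\alpha\,\ptl_y,\qquad T=\sin\alpha\,\ptl_x-\cos\alpha\,\ptl_y.
\]
The metric $g=dx^2+dy^2+d\alpha^2$ is flat, so $\varphi_t(p)=p+tU_p$. The rigid motions of $\rr^2$ act transitively on $\RT$ and preserve the frame. Write
\[
\nu=\cos\beta\,X+\sin\beta\,Y,\qquad Z=-\sin\beta\,X+\cos\beta\,Y,\qquad k=\sin\beta.
\]
With $\xi=\cos\alpha\,dx+\sin\alpha\,dy$ we have $d\omega=d\alpha\wedge\xi$ and $d\xi=\omega\wedge d\alpha$. Comparing with \eqref{structure} we find
\[
c_1=1,\quad \theta=d\beta-\tfrac12\omega,\quad W=\tfrac12,\quad\rho=0,\quad\kappa=\tfrac12\cos2\beta,\quad K=k^2.
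\]
Along a ruling $\beta$ is constant and $\alpha'=-k$. The equation $D\by=0$ implies
\begin{equation}\label{ode}
f'=-y_2,\qquad f''=y_3+\kappa f,\qquad f'''+k^2f'=0.
\end{equation}

\subsection{Planes and helicoids}

For a constant $\lambda$, define volume-preserving coordinates $(r,l,\alpha)$ on the universal cover of $\RT$ by
\[
(x,y)=r(\cos\lambda\alpha,\sin\lambda\alpha)+l(\sin\lambda\alpha,-\cos\lambda\alpha).
\]
Applying $X$ and $Y$ to $l-tu$, we see that the graph $l=tu(r,\alpha)$ has area
\begin{equation}\label{graph}
\int\Big\{\big(\lambda r-tu_\alpha+\lambda t^2uu_r\big)^2+\big(\sin((1-\lambda)\alpha)+tu_r\cos((1-\lambda)\alpha)\big)^2\Big\}^{1/2}dr\,d\alpha.
\end{equation}

The next result reverses \cite[Propositions~10.7 and 10.9]{Ga}. In the Sol geometry, the analogous planes were observed to be area-minimizing in \cite{Ga2}.

\begin{proposition}\label{examples}
The planes $\alpha=\alpha_0$ and $ax+by+c=0$, and their coverings, satisfy $A(t)\geq A(0)$ for every variation, and so they are stable. The helicoid $x\sin\alpha=y\cos\alpha$ is unstable.
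\end{proposition}

\begin{proof}
The area element bounds both $|\xi\wedge\omega|$ and $|d\alpha\wedge\omega|$. The closed form $\omega\wedge\xi=dx\wedge dy$ therefore calibrates $\alpha=\alpha_0$.

For the second family we may assume that the plane is $y=0$. If $\chi(\alpha)$ is smooth and $|\chi|\leq1$, the form $\chi(\alpha)\,\omega\wedge d\alpha$ is closed. By Stokes' theorem, $A(t)\geq\int\chi(\alpha)\sin\alpha\,dx\,d\alpha$. Letting $\chi\to\sgn(\sin\alpha)$ gives $A(t)\geq\int|\sin\alpha|\,dx\,d\alpha=A(0)$. The derivative $A'(0)$ exists because $\s_0$ has measure zero.

For the helicoid, use \eqref{graph} with $\lambda=1$ and $u=\chi(r/R)$, where $\chi\in C_0^\infty(\rr)$ equals $1$ near $0$. Then
\[
A''(0)=2\pi\int_\rr\Big\{\frac{u_r^2}{|r|}+2\sgn(r)\,uu_r\Big\}dr=-4\pi+O(R^{-2}).\qedhere
\]
\end{proof}

\subsection{The singular set}

From now on $\s$ is a complete, connected, oriented, stable $C^2$ surface immersed in $\RT$.

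A characteristic chart $F(s,\eps)$ extends along the rulings to all $s\in\rr$, as a $C^1$ map into $\RT$ satisfying \eqref{ode}. As long as a ruling remains in $\s-\s_0$ we have $f>0$ and $n=f/(f^2+f'^2)^{1/2}$. By completeness it can leave $\s-\s_0$ only by tending to a singular point. Hence:
\begin{itemize}
\item[$(*)$] A characteristic curve continues in $\s-\s_0$ up to the first zero $s_0$ of $f$, where it tends to a singular point. If the zero has order $d$, then $n\sim|s-s_0|/d$.
\end{itemize}

In the Heisenberg group the following description is due to \cite[\S3]{CHMY}, and the orthogonality to \cite{CHY} and \cite{RR}. We include a proof for $\RT$.

\begin{lemma}\label{singular}
At each $p\in\s_0$ one of the following holds.
\begin{itemize}
\item[(a)] The point $p$ is isolated in $\s_0$, and all nearby points of $\s$ are joined to $p$ by short rulings.
\item[(b)] There is a $C^1$ chart $(s,\eps)$ of $\s$ around $p$ whose $s$-curves are rulings, with $\beta(\eps)$ of class $C^1$. In this chart $\s_0$ is a $C^1$ curve $\Gamma$ of simple zeros of $f$, orthogonal to the rulings.
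\end{itemize}
\end{lemma}

\begin{proof}
The tangent field $V=J(N_h)=nZ$ is $C^1$ on $\s$ and vanishes exactly on $\s_0$. On the dense set $\s-\s_0$ we have $\divv_\s V=f'/j=N_T$. So, reversing $N$ if necessary, the derivative $L$ of $V$ at $p$ has trace $1$. By minimality $\nabla_VV$ is parallel to $V$. Expanding at $p$ gives $Lv\wedge L^2v=0$ for all $v\in T_p\s$.

If $L$ is invertible, every vector is an eigenvector and $L=\frac12\mathrm{Id}$. All nearby backward orbits of $V$ then converge exponentially to $p$, which gives (a).

Otherwise $L$ has eigenvalues $1$ and $0$. Let $e$ be a unit vector with $Le=e$. By the unstable manifold theorem for $C^1$ fields \cite[Chapter~IX]{Ha}, there is a locally invariant $C^1$ curve through $p$ tangent to $e$. Its two halves are characteristic curves, so it is a ruling, and $n\sim|s|$ on it.

Take a characteristic chart $F$ on one half, close to $p$. By $(*)$, the zero of $f$ at $p$ is simple. Hence it persists for nearby $\eps$, and $F$ is an immersion there because $y_2=-f'\neq0$. By $(*)$ again, these zeros give an injective arc in $\s_0$ through $p$. Near $p$ the set $\s_0$ lies in the $C^1$ curve on which the $e$-component of $V$ vanishes. So $\s_0$ coincides with this curve $\Gamma$, which is tangent to $\ker L$ and thus transversal to $e$.

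At the points of $\Gamma$ the derivative of $V$ again has eigenvalues $1$ and $0$. The rulings of $F$ arrive with $n\sim|s-s_0|$, hence in the direction of the eigenvalue $1$. As at $p$, they continue in $\s$ across $\Gamma$, and by transversality they do so for a uniform length. So $F$ is a chart around $p$.

Finally let $U=wT$ be supported in this chart, and lift the chart to $P$ by $\beta$. By dominated convergence, $A'(0)=\int\sgn(f)\,\ptl_ta\,ds\,d\eps$. Apply Stokes' theorem on each side of $\Gamma$. The interior terms \eqref{stokes} vanish, and the boundary terms add up to $\pm2\int_\Gamma w\,\zeta$. Since $w$ is arbitrary, $\zeta$ vanishes on $\Gamma$.
\end{proof}

\begin{lemma}\label{isolated}
Case \textup{(a)} does not occur.
\end{lemma}

\begin{proof}
Assume that it occurs at the origin, and use the coordinates $(r,l,\alpha)$ with $\lambda=\frac12$. Put
\begin{equation}\label{sigma}
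\sigma=\frac2k\sin\frac{ks}{2}\qquad(\sigma=s\text{ if }k=0).
\end{equation}
The rulings from the origin are $(r,l,\alpha)=(\sigma\cos\beta,0,-ks)$. For $0<s<2\pi/|k|$ they give polar coordinates on the strip $\{l=0,\ |\alpha|<2\pi\}$. Taking $\eps=\beta$, we have $f=\sigma^2/2>0$ by \eqref{ode}. By (a), $\s$ coincides with the strip near the origin. By $(*)$, the whole strip maps to $\s$ by a local diffeomorphism.

This map is injective. Indeed, the only identification of the strip in $\RT$ is $(r,\alpha)\sim(-r,\alpha+2\pi)$. It reverses orientation, so it cannot occur in the oriented surface $\s$.

In \eqref{graph} take $u=v(\alpha)\chi(r/R)$, where $v\in C_0^\infty(-2\pi,2\pi)$ and $\chi\in C^\infty_0(\rr)$ equal $1$ near $0$. The integrand is independent of $t$ near the origin. With $\Delta=(r^2/4+\sin^2(\alpha/2))^{1/2}$ we get
\[
A''(0)=\int\Big\{\frac{\big(\frac r2u_r\cos\frac\alpha2+u_\alpha\sin\frac\alpha2\big)^2}{\Delta^3}+\frac{r\,uu_r}{2\Delta}\Big\}dr\,d\alpha\ \xrightarrow[R\to\infty]{}\ \int(4v_\alpha^2-v^2)\,d\alpha,
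\]
since $\int_\rr\sin^2(\alpha/2)\Delta^{-3}dr=4$ for $0<|\alpha|<2\pi$. The limit is negative if $v$ is close to $\cos(\alpha/4)$ in $H^1$. This contradicts stability.
\end{proof}

\subsection{Variations moving a singular curve}

Suppose that $\s_0\neq\emptyset$. By the last two lemmas and completeness, $\s$ is foliated by complete rulings, which cross $\s_0$ orthogonally. Let $\Gamma:\rr\to\s_0$ parametrize a component of $\s_0$ by arc length $\eps$. A dot denotes $d/d\eps$.

Define the $C^1$ function $\beta(\eps)$ by $\dot\Gamma=-\nu$. Let $F(\cdot,\eps)$ be the ruling in $\s$ that leaves $\Gamma(\eps)$ with velocity $Z=J\nu$. We lift $F$ to $P$ by $\beta$, so that $f$ may change sign. Since $\by(0,\eps)=(0,-1,\dot\beta)$, equations \eqref{ode} and \eqref{sigma} give
\[
f=\sigma h,\qquad h=\cos\frac{ks}2+\frac{\dot\beta}2\,\sigma.
\]
Setting $m=(\dot\beta^2+k^2)^{1/2}$, we have
\begin{equation}\label{h}
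\sigma''=-\tfrac14K\sigma,\qquad h''=-\tfrac14Kh,\qquad \sigma'h-\sigma h'=1,\qquad 4h'^2+Kh^2=m^2.
\end{equation}
The zeros of $f$ are simple, so $F:\rr^2\to\s$ is a local diffeomorphism. Let $\Omega$ be the set of $(s,\eps)$ such that $h(\cdot,\eps)>0$ on the closed interval between $0$ and $s$.

\begin{lemma}\label{pendulum}
We have $\ddot\beta=-\sin\beta\cos\beta$. In particular $m$ is constant and $F$ is smooth as a map into $\RT$. If $m>0$, then $F$ is injective on $\Omega$. If $m=0$, it is injective up to the period of $\Gamma$, if there is one.
\end{lemma}

\begin{proof}
If $k\equiv0$, then $\beta$ is constant and each ruling is a straight line with one singular point, so everything is clear.

Otherwise, consider a maximal interval on which $k\neq0$, and let $s_1(\eps)$ be the first positive zero of $h$. By Lemma~\ref{singular}, $s_1$ is $C^1$ and the singular curve $\Gamma_1(\eps)=F(s_1(\eps),\eps)$ is orthogonal to the rulings. On it $y_2=-\sigma h'=1$, so $\dot\Gamma_1=\nu$, whereas $\dot\Gamma=-\nu$. The $\alpha$-coordinates of $\Gamma_1$ and $\Gamma$ differ by $2\vartheta:=-ks_1$. Hence $\dot\vartheta=\cos\beta$.

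The equation $h(s_1)=0$ reads $\dot\beta\sin\vartheta=k\cos\vartheta$. It follows that $k/\sin\vartheta$ has derivative zero. Adding $\pi$ to $\vartheta$ if necessary, we obtain
\begin{equation}\label{angle}
(k,\dot\beta)=m(\sin\vartheta,\cos\vartheta),\qquad \dot\vartheta=\cos\beta,
\end{equation}
with $m$ a positive constant. Thus $\ddot\beta=-k\cos\beta$. At a finite endpoint of the interval $|\dot\beta|=m$, so the zero of $k$ is simple. As $\beta$ is $C^1$, the equation and \eqref{angle} persist across it, and therefore hold on $\rr$.

By \eqref{angle}, $\alpha+\vartheta$ is constant along $\Gamma$, and after a rotation $\alpha=-\vartheta$. Then $\dot y=-k\sin\alpha=k^2/m$, so $y$ is strictly increasing along $\Gamma$. On the other hand, all singular points of one ruling have the same $y$. If $k\neq0$, they have $\alpha\equiv\pm\vartheta$ modulo $2\pi$, and $y-\cot\beta\cos\alpha$ is constant on the ruling. If $k=0$, then $\sin\alpha=0$ and $y$ itself is constant on the ruling.

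So different values of $\eps$ give different leaves of $\s$. For fixed $\eps$, the ruling is either a straight line, or $\alpha$ moves monotonically through an open interval of length $2\pi$ within $\Omega$. This proves injectivity.
\end{proof}

Near $\Gamma$ we use, as in \cite{HRR}, a vertical variation that is constant along the rulings.

\begin{lemma}\label{curve}
For every smooth compactly supported function $w$ on $\Gamma$,
\begin{equation}\label{index}
\int_\Gamma\big\{2\dot w^2-(2\cos2\beta+m^2)w^2\big\}\,d\eps\geq0.
\end{equation}
\end{lemma}

\begin{proof}
If $\Gamma$ is closed, we take $\eps$ modulo its period. Let $\chi$ be smooth on $\Omega$, equal to $f'/h^2$ near $s=0$, and such that $\psi:=wh^2\chi$ has compact support. Choose $x_1\in C_0^\infty(\Omega)$ equal to $w(\eps)$ near $s=0$, and put $x_2=(\psi-f'x_1)/f$. The field $U=x_1T+x_2\nu$ equals $wT$ near $s=0$, and $\psi=fx_2-y_2x_1$ as in \eqref{psi}. By Lemma~\ref{pendulum}, $U$ defines a variation of $\s$.

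Near $s=0$ the vector $\ptl_s\varphi_t=-\sin\beta\,X+(\cos\beta-tw\sin\beta)Y$ is horizontal. Choose a smooth lift $\Phi_t$ whose vector $Z$ has this direction there. Then, near $s=0$,
\[
z_1=z_2=b=0,\qquad a=|\ptl_s\varphi_t|\,(f+t\dot w).
\]
At $t=0$ the equation $(D\bx)_2=0$ gives $x_3=-\kappa w$, so $\mu=-wf''/f$ by \eqref{ode}. On $s=0$,
\[
\ptl_\eps\varphi_t=-\cos\beta\,X-(\sin\beta+tw\cos\beta)Y+t\dot wT,\qquad \zeta(\ptl_\eps\Phi)=-tw\cos2\beta+O(t^2).
\]

We repeat Step 1 of the proof of Theorem~\ref{main} on the two sides $\pm s>0$. There are two new terms. First, $a$ changes sign at a point $s_t=-t\dot w+O(t^2)$ instead of at $0$. This adds to the area the smooth function
\[
-2\int\!\!\int_0^{s_t}a\,ds\,d\eps=t^2\int\dot w^2\,d\eps+O(t^3).
\]
Second, each side contributes the boundary term $\int_{s=0}w\,\zeta(\ptl_\eps\Phi)\,d\eps$ to the derivative of $\int\sgn(s)\,a\,ds\,d\eps$. So $A$ is smooth near $0$ and
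\[
A''(0)=\int_\Omega\sgn(s)\,E\,ds\,d\eps+\int_\Gamma(2\dot w^2-2w^2\cos2\beta)\,d\eps.
\]

The identity \eqref{E} holds wherever $f\neq0$. By \eqref{h}, $\big((h^2)'/f\big)'=-(f''+Kf)h^2/f^2$. Completing the square, as in Picone's identity, we get
\[
E=\frac{w^2h^4\chi'^2}{f}+\Big(\frac{2h'\psi^2}{hf}+\psi\mu\Big)'.
\]
Near $s=0$ we have $\psi=wf'$, and by \eqref{h} the bracket equals
\[
\frac{w^2f'}{f}\Big(\frac{2h'f'}{h}-f''\Big)=\frac{m^2w^2f'}{2h^2}.
\]
Its value at $s=0$ is $m^2w^2/2$. In the variable $r=\sigma/h$, for which $r'=h^{-2}$, we conclude that
\[
A''(0)=\int_\Gamma\big\{2\dot w^2-(2\cos2\beta+m^2)w^2\big\}\,d\eps+\int_\Omega w^2\,\frac{\chi_r^2}{|r|}\,dr\,d\eps.
\]

It remains to make the last integral small. If $k(\eps)\neq0$ or $m=0$, then $r$ ranges over all of $\rr$. Only finitely many other values of $\eps$ lie in the support of $w$, and for them the range of $r$ contains $(-2/m,2/m)$. Fix $\chi_0\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and take
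\[
\chi=\chi_0\big(r/R(\eps)\big)+(f'/h^2-1)\,\chi_0(r/\delta).
\]
Since $f'/h^2$ is smooth and equals $1+O(r^2)$, we have $\int\chi_r^2|r|^{-1}dr=O(R^{-2}+\delta^2)$. If $m=0$, let $R$ be a large constant. If $m>0$, let $R\geq1/m$ be smooth, equal to $1/m$ at the exceptional values, and large outside a set of small measure. Then $\psi$ has compact support in $\Omega$, and for small $\delta$ the integral is as small as we wish.
\end{proof}

\begin{theorem}\label{classification}
Let $\s$ be a complete, connected, oriented, stable $C^2$ surface immersed in $\RT$.
\begin{itemize}
\item[(i)] If $\s_0=\emptyset$, then $\s$ is a plane $\alpha=\alpha_0$.
\item[(ii)] If $\s_0\neq\emptyset$, then $\s$ covers a plane $ax+by+c=0$.
\end{itemize}
Conversely, all these surfaces are stable.
\end{theorem}

\begin{proof}
(i) Since $K=\sin^2\beta\geq0$, Proposition~\ref{necessary} gives $\sin\beta=0$ and $N_T=0$. So $N=\pm X$ and $\alpha$ is constant. By completeness $\s$ is the whole plane.

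(ii) If $m=0$, then \eqref{index} reads $\int(\dot w^2-w^2)\,d\eps\geq0$. This fails for $w=1$ if $\Gamma$ is closed, and for a slowly varying $w$ otherwise. So $m>0$, and $\Gamma$ is not closed.

By Lemma~\ref{pendulum}, $\dot\beta$ solves $\ddot w+w\cos2\beta=0$. Putting $w=\dot\beta v$ in \eqref{index} and integrating by parts gives
\[
\int_\rr\dot\beta^2\,(2\dot v^2-m^2v^2)\,d\eps\geq0.
\]
As $\dot\beta$ is bounded, this holds for all $v\in H^1(\rr)$. The choice $v=e^{-m|\eps|/2}$ forces $\dot\beta\equiv0$. Then $\sin\beta\cos\beta=0$ and $|\sin\beta|=m>0$, so $\cos\beta=0$. Hence $\dot\Gamma=\pm Y$ and $Z=\pm X$, and $F$ is an isometric parametrization of a plane $ax+by+c=0$. Being a local isometry from the complete surface $\rr^2$, the map $F$ is a covering of $\s$. Thus $\s$ covers that plane.

The converse is Proposition~\ref{examples}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGG} R. Bryant, P. Griffiths and D. Grossman, \emph{Exterior differential systems and Euler--Lagrange partial differential equations}, University of Chicago Press, 2003.

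\bibitem{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 129--177.

\bibitem{CHY} J.-H. Cheng, J.-F. Hwang and P. Yang, \emph{Existence and uniqueness for $p$-area minimizers in the Heisenberg group}, Math. Ann. \textbf{337} (2007), 253--293.

\bibitem{DGNP} D. Danielli, N. Garofalo, D. M. Nhieu and S. D. Pauls, \emph{Instability of graphical strips and a positive answer to the Bernstein problem in the Heisenberg group $\mathbb{H}^1$}, J. Differential Geom. \textbf{81} (2009), 251--295.

\bibitem{Ga} M. Galli, \emph{First and second variation formulae for the sub-Riemannian area in three-dimensional pseudo-Hermitian manifolds}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 117--157; arXiv:1109.6213.

\bibitem{Ga2} M. Galli, \emph{On the classification of complete area-stationary and stable surfaces in the subriemannian Sol manifold}, Pacific J. Math. \textbf{271} (2014), 143--157.

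\bibitem{Ha} P. Hartman, \emph{Ordinary differential equations}, Wiley, 1964.

\bibitem{HP} R. K. Hladky and S. D. Pauls, \emph{Variation of perimeter measure in sub-Riemannian geometry}, arXiv:math/0702237.

\bibitem{HRR} A. Hurtado, M. Ritor\'e and C. Rosales, \emph{The classification of complete stable area-stationary surfaces in the Heisenberg group $\mathbb{H}^1$}, Adv. Math. \textbf{224} (2010), 561--600.

\bibitem{RR} M. Ritor\'e and C. Rosales, \emph{Area-stationary surfaces in the Heisenberg group $\mathbb{H}^1$}, Adv. Math. \textbf{219} (2008), 633--671.

\bibitem{Ro} C. Rosales, \emph{Complete stable CMC surfaces with empty singular set in Sasakian sub-Riemannian $3$-manifolds}, Calc. Var. Partial Differential Equations \textbf{43} (2012), 311--345.

\bibitem{Sh} N. Shcherbakova, \emph{Minimal surfaces in sub-Riemannian manifolds and structure of their singular sets in the $(2,3)$ case}, ESAIM Control Optim. Calc. Var. \textbf{15} (2009), 839--862.

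\bibitem{Ve} S. Verzellesi, \emph{Variation formulas for mean curvature functionals}, arXiv:2608.03431.

\end{thebibliography}

\end{document}
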